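\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{xthm}{Theorem}
\renewcommand{\thexthm}{\Alph{xthm}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\el}{\mathbf{l}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Fun}{\mathsf{Fun}}
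\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\poly}[1]{\mathsf{Poly}^{\leq #1}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}

\title{Change of scalars and rigidity in Weiss calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that change of scalars between the orthogonal, unitary, symplectic and quaternion calculi preserves the Weiss tower of every functor, and we determine exactly when it also reflects equivalences of towers. In particular, unitary and symplectic calculus are recovered from quaternion calculus by descent. The key input is a rigidity theorem: the Weiss tower of a unitary, symplectic or quaternion functor depends only on its restriction to any set of dimensions of positive density, or even to the prime dimensions. For $n$-polynomial functors to spectra, equivalences are detected in any $n+1$ dimensions, and this number is optimal. The proofs use the nilpotence theorem.
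\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Weiss calculus approximates a functor $F$ on a category of vector spaces by a tower of polynomial functors $T_nF$. Besides orthogonal calculus~\cite{Weiss} and unitary calculus~\cite{TagU}, there are now the symplectic and quaternion calculi of Carr and Taggart~\cite{CT}. Passing between the versions is useful in geometry. For example, Boyde and Taggart~\cite{BT} compute the effect of realification on stably trivial vector bundles in this way.

Carr and Taggart prove two comparison theorems. The functor $\Im\colon\J^{\C}\to\J^{\mathbf S}$ from Hermitian to symplectic vector spaces is an equivalence of $\infty$-categories, so symplectic and unitary Weiss towers determine each other~\cite[Theorem 3.3.3]{CT}. The forgetful functor $h\colon\J^{\HH}\to\J^{\C}$ is not an equivalence, and here their result goes in one direction: $h^*$ carries the unitary tower of $F$ to the quaternion tower of $h^*F$. This is announced for all $F$, but the proof~\cite[Theorem 7.2.3]{CT} assumes that $F$ is \emph{weakly polynomial}, a connectivity condition which forces the tower to converge in large dimensions.

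In this article we remove that assumption and prove a converse. Although $h^*$ discards every odd-dimensional vector space, it detects equivalences of Weiss towers. Throughout the introduction, functors may take values in spaces, pointed spaces or spectra unless we say otherwise.

\subsection*{Change of scalars}
Let $\kk,\el\in\{\R,\C,\HH\}$, and let $M$ be a non-zero finite-dimensional $(\kk,\el)$-bimodule with an invariant inner product. Put
\[
\phi=-\otimes_\kk M\colon\J^\kk\longrightarrow\J^\el,\qquad d=\dim_\kk M,\qquad e=\dim_\el M.
\]
The basic examples are as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
\textbf{Functor} & $\kk$ & $\el$ & $M$ & $d$ & $e$\\ \hline
Forgetful functor $h$ & $\HH$ & $\C$ & $\HH$ & $1$ & $2$\\ \hline
Realification $r$ & $\C$ & $\R$ & $\C$ & $1$ & $2$\\ \hline
Complexification & $\R$ & $\C$ & $\C$ & $2$ & $1$\\ \hline
Quaternionification & $\C$ & $\HH$ & $\HH$ & $2$ & $1$\\ \hline
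$V\mapsto V^{\oplus a}$ & $\kk$ & $\kk$ & $\kk^a$ & $a$ & $a$\\ \hline
\end{tabular}
\end{center}

\begin{xthm}\label{A}
For every functor $F$ on $\J^\el$ and every $m\geq0$ there is a natural equivalence
\[
T_m(\phi^*F)\simeq\phi^*(T_{\lfloor m/d\rfloor}F).
\]
Moreover, for each $n\geq1$ the following are equivalent.
\begin{enumerate}
\item Either $\el\neq\R$, or $e$ is odd.
\item For every map $\alpha$ of functors on $\J^\el$, the map $T_n\alpha$ is an equivalence if and only if $T_{dn}(\phi^*\alpha)$ is an equivalence.
\item The functor $\phi^*\colon\poly n(\J^\el)\to\poly{dn}(\J^\kk)$ is comonadic.
\end{enumerate}
\end{xthm}

Taking $\phi=h$, an $n$-polynomial unitary functor is the same thing as an $n$-polynomial quaternion functor equipped with descent data. The same then holds for symplectic functors, which relates the two calculi of~\cite{CT} to each other.

\subsection*{Rigidity of Weiss towers}
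The second half of Theorem~\ref{A} rests on the fact that a Weiss tower can be read off from a sparse set of dimensions. Call an infinite set $S=\{s_0<s_1<\cdots\}\subseteq\N$ \emph{$n$-clustered} if $\liminf_i(s_{i+n}-s_i)<\infty$. Sets of positive upper density are $n$-clustered for all $n$. So is the set of primes, by Maynard's theorem~\cite[Theorem 1.1]{Maynard}.

\begin{xthm}\label{B}
Let $\alpha$ be a map of unitary or quaternion functors. If $\alpha$ is an equivalence in each dimension belonging to an $n$-clustered set $S$, then $T_n\alpha$ is an equivalence. The same holds for orthogonal functors, provided that the even part and the odd part of $S$ are both $n$-clustered.
\end{xthm}

No convergence or connectivity is assumed. For polynomial functors to spectra, finitely many dimensions suffice, and the count is the one from Lagrange interpolation.

\begin{xthm}\label{C}
A map of $n$-polynomial unitary or quaternion functors to spectra is an equivalence as soon as it is one in $n+1$ distinct dimensions. On the other hand, every set of $n$ dimensions is the exact vanishing set of some $n$-polynomial functor.
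\end{xthm}

Both theorems hold for symplectic functors as well, with dimension read as half the real dimension.

\subsection*{Earlier work and methods}
The comparison of towers goes back to Taggart~\cite{TagOU}, who treats realification for reduced weakly polynomial functors and shows that complexification doubles the degree of reduced polynomial functors. The case of $h$ in~\cite{CT} follows that model, and the analysis of realification is taken further in~\cite{BT}. The equivalence in Theorem~\ref{A} is the general form of these results. We know of no earlier converse, and of no earlier form of Theorem~\ref{B}. For \emph{consecutive} dimensions Theorem~\ref{C} is an easy consequence of Weiss's fiber sequences. For the dimensions $0,\dots,n$ it is also closely related to the classification of polynomial functors by Barnes, K\k{e}dziorek and Taggart~\cite{BKT}.

To handle gaps between the dimensions, we smash with a polynomial functor which vanishes in the gaps. This idea is adapted from the construction of pure resolutions by Eisenbud and Schreyer~\cite{ES}. The auxiliary functor has coefficients in $MU$. We remove these with the nilpotence theorem~\cite{DHS}, by an argument modelled on the proof of the thick subcategory theorem~\cite{HS}. To pass from spectra to spaces we argue fiberwise, in the spirit of the topos-theoretic treatment of Weiss calculus in~\cite{ABFJ}.

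\subsection*{Conventions}
We work with $\infty$-categories, and all limits and colimits are homotopy limits and colimits. We write $\T$, $\T_*$ and $\Sp$ for spaces, pointed spaces and spectra. Smash products of functors are formed objectwise. The $\infty$-category $\J=\J^\kk$ consists of finite-dimensional right $\kk$-inner product spaces and linear isometric embeddings. Dimension means dimension over $\kk$. We put $\delta=\dim_\R\kk$, $\Aut(n)=\Aut(\kk^n)$ and $nV=V\otimes_\kk\kk^n$, and $W\ominus V$ denotes an orthogonal complement.

\part{Change of scalars}

\section{Polynomial functors to spaces and to spectra}

In this section we recall the foundations and show how to reduce questions about space-valued functors to questions about spectrum-valued ones.

\subsection{Recollections}
Write $\PP(E)=\J_{/E}$ for the $\infty$-category of subspaces of $E$, and $\PP_0(E)$ for the full subcategory of non-zero subspaces. Put
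\[
\tau_nF(V)=\lim_{U\in\PP_0(\kk^{n+1})}F(V\oplus U),\qquad T_nF=\colim_i\tau_n^iF.
\]
The functor $F$ is \emph{$n$-polynomial} if $F\to\tau_nF$ is an equivalence. A map is a \emph{$T_n$-equivalence} if $T_n$ inverts it. The functor $T_0F$ is constant at $\colim_iF(\kk^i)$.

Let $\gamma_n(V,W)$ be the vector bundle over $\J(V,W)$ with fiber $n(W\ominus fV)$ at $f$. Write $S\gamma_n(V,W)$ for its sphere bundle and $\J_n(V,W)$ for its Thom space. We use the following results.

\begin{thm}\label{found}
Let $n\geq0$.
\begin{enumerate}
\item Over $\J(V,-)$, the functor $S\gamma_{n+1}(V,-)$ is the colimit of the functors $\J(V\oplus U,-)$ for $U\in\PP_0(\kk^{n+1})^{\op}$. There are cofiber sequences
\begin{gather*}
S\gamma_{n+1}(V,-)_+\longrightarrow\J_0(V,-)\longrightarrow\J_{n+1}(V,-),\\
S^{\delta n}\wedge\J_n(V\oplus\kk,-)\longrightarrow\J_n(V,-)\longrightarrow\J_{n+1}(V,-).
\end{gather*}
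\item For functors to $\T$ or $\T_*$, every $n$-polynomial functor is $(n+1)$-polynomial, and $T_n$ is left adjoint to the inclusion of the $n$-polynomial functors.
\item Let $n\geq1$. A functor $F\colon\J\to\T_*$ is $n$-polynomial with $T_{n-1}F\simeq*$ if and only if
\[
F(V)\simeq\Omega^\infty[(S^{nV}\wedge\Theta)_{h\Aut(n)}]
\]
naturally in $V$, for some spectrum $\Theta$ with an action of $\Aut(n)$.
\end{enumerate}
\end{thm}

Over $\R$ these are~\cite[1.2, 4.2, 5.4, 5.7, 6.3, 7.3]{Weiss} together with~\cite{WeissErr}; see also~\cite[\S7]{ABFJ}. Over $\C$ see~\cite{TagU}, and over $\HH$ see~\cite[\S\S4--6]{CT}. The last two sources state (2) for pointed functors, but the proof is that of Weiss, which uses no basepoints.

The \emph{shift} of $F$ by $V$ is $F[V]=F(V\oplus-)$. Shifts commute with $\tau_n$ and $T_n$, and so preserve $n$-polynomial functors. We also use the equivalence
\begin{equation}\label{under}
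\J\xrightarrow{\ \simeq\ }\J_{V/},\qquad U\longmapsto V\oplus U.
\end{equation}
This functor is clearly essentially surjective. It is fully faithful because the restriction map $\J(V\oplus U,V\oplus U')\to\J(V,V\oplus U')$ is a fiber bundle with fiber $\J(U,U')$.

\subsection{Functors to spectra}
The functors $\Omega^\infty\Sigma^i$ commute with $\tau_n$ and $T_n$ and jointly detect equivalences. Hence Theorem~\ref{found}(2) holds for functors to spectra, and by Theorem~\ref{found}(3) the functor $V\mapsto(S^{nV}\wedge\Theta)_{h\Aut(n)}$ is $n$-polynomial.

For $F\colon\J\to\Sp$, let $F^{(n)}(V)$ be the spectrum of maps $\Sigma^\infty\J_n(V,-)\to F$. Then $F^{(0)}=F$, and Theorem~\ref{found}(1) gives fiber sequences
\begin{gather}
F^{(n+1)}(V)\longrightarrow F(V)\longrightarrow\tau_nF(V),\label{seq1}\\
F^{(n+1)}(V)\longrightarrow F^{(n)}(V)\longrightarrow\Omega^{\delta n}F^{(n)}(V\oplus\kk).\label{seq2}
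\end{gather}
By~\eqref{seq2}, the spectrum $F^{(n)}(V)$ is a finite extension of desuspensions of the $F(V\oplus\kk^i)$ with $0\leq i\leq n$, by amounts independent of $V$. In particular, $F\mapsto F^{(n)}(V)$ commutes with limits, colimits and smashing with a spectrum. The $n$-th derivative is
\[
\partial_nF=\colim_m\Omega^{\delta nm}F^{(n)}(\kk^m).
\]
It commutes with colimits and with smashing with a spectrum. We call $F$ \emph{$T_n$-acyclic} if $T_nF\simeq0$, and \emph{$(-1)$-polynomial} if $F\simeq0$. Write $\bS_j$ for the functor $V\mapsto\Sigma^\infty S^{jV}$.

\begin{lem}\label{stable}
Consider functors $\J\to\Sp$.
\begin{enumerate}
\item If $F$ is $n$-polynomial, then $\Omega^{\delta nm}F^{(n)}(\kk^m)\to\partial_nF$ is an equivalence for all $m$, and $F$ is $(n-1)$-polynomial if and only if $\partial_nF\simeq0$.
\item The map $\partial_jF\to\partial_jT_nF$ is an equivalence for $j\leq n$. Consequently $F$ is $T_n$-acyclic if $\partial_jF\simeq0$ for all $0\leq j\leq n$.
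\item The $n$-polynomial functors form the localizing subcategory generated by $\bS_0,\dots,\bS_n$. For $j>n$ the functor $\bS_j$ is $T_n$-acyclic.
\item If $F$ is $n$-polynomial and $Q$ is $q$-polynomial, then $F\wedge Q$ is $(n+q)$-polynomial.
\end{enumerate}
\end{lem}
\begin{proof}
By~\eqref{seq1}, $F$ is $n$-polynomial if and only if $F^{(n+1)}\simeq0$. Now (1) follows from~\eqref{seq2}.

For (2), the $n$-polynomial functors are the right orthogonal of the functors $Z=\Sigma^\infty\J_{n+1}(V,-)$. These therefore generate the $T_n$-acyclic functors as a localizing subcategory. The spectrum $Z(\kk^m)$ is $\delta(n+1)(m-\dim V)$-connective. Hence $\Omega^{\delta jm}Z^{(j)}(\kk^m)$ is $(\delta(n+1-j)m-c)$-connective, with $c$ independent of $m$, and $\partial_jZ\simeq0$ for $j\leq n$. So $\partial_j$ annihilates the fiber of $F\to T_nF$. The last claim of (2) follows by applying (1) repeatedly to $T_nF$.

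For (3), the $n$-polynomial functors are closed under limits and colimits. They include $\bS_j$ for $j\leq n$: take $\Theta=\Sigma^\infty_+\Aut(j)$ above. The functor $\bS_j=\Sigma^\infty\J_j(0,-)$ corepresents $F\mapsto F^{(j)}(0)$. By (1), an $n$-polynomial $F$ with $F^{(j)}(0)\simeq0$ for all $j\leq n$ is zero, which proves generation. If $j>n$, then $F^{(j)}\simeq0$ for every $n$-polynomial $F$, so $\bS_j$ is $T_n$-acyclic.

Finally, (4) follows from (3) and the equivalence $\bS_i\wedge\bS_j\simeq\bS_{i+j}$.
\end{proof}

\subsection{A stable criterion for $T_n$-equivalences}
For $X\colon\J\to\T$, write $\overline\Sigma^\infty X=\fib(\Sigma^\infty_+X\to\bS_0)$.

\begin{lem}\label{crit}
Let $X\colon\J\to\T$. If $T_0X\simeq*$ and $\overline\Sigma^\infty X$ is $T_n$-acyclic, then $T_nX\simeq*$.
\end{lem}
\begin{proof}
Since $T_0X\simeq*$, some $X(\kk^m)$ is non-empty. An $n$-polynomial functor which is contractible in all dimensions greater than $i$ is contractible in dimension $i$, by the formula for $\tau_n$. So it suffices to show that $(T_nX)[\kk^m]$ is contractible, and we may replace $X$ by $X[\kk^m]$. A point of $X(0)$ then makes $X$ a pointed functor, with $\overline\Sigma^\infty X\simeq\Sigma^\infty X$.

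Suppose inductively that $T_{j-1}X\simeq*$, where $1\leq j\leq n$. By Theorem~\ref{found}(3), $T_jX\simeq\Omega^\infty E$ for a $j$-polynomial functor $E\colon\J\to\Sp$. As $\Sigma^\infty X$ is $T_n$-acyclic,
\[
\Map_*(T_jX,T_jX)\simeq\Map_*(X,\Omega^\infty E)\simeq\Map(\Sigma^\infty X,E)\simeq*.
\]
The identity of $T_jX$ is therefore null, and $T_jX\simeq*$.
\end{proof}

Let $\alpha\colon F\to G$ be a map of functors $\J\to\T$, and let $y\in G(V)$. Define $F_y\colon\J\to\T$ by letting $F_y(U)$ be the fiber of $F(V\oplus U)\to G(V\oplus U)$ over the image of $y$.

\begin{lem}\label{fibers}
If $T_nF_y\simeq*$ for all $V$ and all $y\in G(V)$, then $\alpha$ is a $T_n$-equivalence.
\end{lem}
\begin{proof}
The functor $G$ is a colimit of corepresentable functors, and colimits in $\Fun(\J,\T)$ are universal. So $\alpha$ is a colimit of its base changes $\alpha_y$ along maps $y\colon\J(V,-)\to G$. Since $T_n$-equivalences are closed under colimits, it suffices to treat $\alpha_y$.

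By~\eqref{under} there are equivalences
\[
\Fun(\J,\T)_{/\J(V,-)}\simeq\Fun(\J_{V/},\T)\simeq\Fun(\J,\T).
\]
They send $\alpha_y$ to $F_y$, and they identify the forgetful functor with left Kan extension along $V\oplus-$. Thus $\alpha_y$ is the left Kan extension of the $T_n$-equivalence $F_y\to*$. This left Kan extension preserves $T_n$-equivalences, because its right adjoint is a shift and so preserves $n$-polynomial functors.
\end{proof}

\section{Comparing Weiss towers}

We now prove the first assertion of Theorem~\ref{A}.

\subsection{Bimodules}
Let $M$ be a non-zero finite-dimensional $(\kk,\el)$-bimodule on which $\R$ acts centrally. Fix a real inner product on $M$ which is invariant under the unit scalars of $\kk$ and $\el$, and put $\phi V=V\otimes_\kk M$.

An orthonormal $\kk$-basis of $V$ identifies $\phi V$ with a sum of copies of $M$. An orthonormal $\kk$-basis of $M$ identifies $\phi V$ with $dV$. The two identifications give the same real inner product, which is therefore independent of both choices and makes $\phi V$ an $\el$-inner product space. We obtain a continuous functor $\phi\colon\J^\kk\to\J^\el$ which preserves direct sums and multiplies dimension by $e$. The natural real isometry $\phi V\cong dV$ gives
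\begin{equation}\label{spheres}
\phi^*\bS_j\simeq\bS_{dj}.
\end{equation}

\subsection{Polynomial approximations}
Fix $m\geq0$ and put $n=\lfloor m/d\rfloor$, so that $dn\leq m<d(n+1)$.

\begin{lem}\label{prespoly}
If $F\colon\J^\el\to\T$ is $n$-polynomial, then $\phi^*F$ is $m$-polynomial.
\end{lem}
\begin{proof}
The analogous statement for functors to spectra follows from~\eqref{spheres} and Lemma~\ref{stable}(3), since $\phi^*$ preserves colimits.

For spaces, we must show that $\phi^*F(V)\to\tau_m\phi^*F(V)$ is an equivalence. Replacing $F$ by $F[\phi V]$, we may assume that $V=0$. The map is then obtained by applying $\Map(-,F)$ to $X\to*$, where
\[
X=\colim_{U\in\PP_0(\kk^{m+1})^{\op}}\J^\el(\phi U,-).
\]
It suffices to show that $T_nX\simeq*$. Infinite Stiefel manifolds are contractible and $\PP_0(\kk^{m+1})$ has a terminal object, so $T_0X\simeq*$. For $E\colon\J^\el\to\Sp$, the spectrum of maps $\overline\Sigma^\infty X\to E$ is the cofiber of $\phi^*E(0)\to\tau_m\phi^*E(0)$. By the first paragraph, this vanishes when $E$ is $n$-polynomial. Hence $\overline\Sigma^\infty X$ is $T_n$-acyclic, and Lemma~\ref{crit} applies.
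\end{proof}

\begin{lem}\label{presequiv}
The functor $\phi^*\colon\Fun(\J^\el,\T)\to\Fun(\J^\kk,\T)$ takes $T_n$-equivalences to $T_m$-equivalences.
\end{lem}
\begin{proof}
By Theorem~\ref{found}(1), the $n$-polynomial functors are the objects local for the maps $g_V\colon S\gamma_{n+1}(V,-)\to\J^\el(V,-)$. It suffices to show that each $\phi^*g_V$ is a $T_m$-equivalence. Indeed, the right adjoint of $\phi^*$ then takes $m$-polynomial functors to $n$-polynomial functors, which implies the lemma.

A point of the target of $\phi^*g_V$ is an isometry $y\colon V\to\phi V'$. Put $W=\phi V'\ominus yV$. The fiber over $y$, in the sense of Lemma~\ref{fibers}, is the unit sphere functor
\[
X(U)=S\big((n+1)(W\oplus\phi U)\big).
\]
We have $T_0X\simeq S^\infty\simeq*$ and $\overline\Sigma^\infty X\simeq\Sigma^{-1}S^{(n+1)W}\wedge\bS_{d(n+1)}$. The latter is $T_m$-acyclic by Lemma~\ref{stable}(3), since $d(n+1)>m$. Now apply Lemmas~\ref{crit} and~\ref{fibers}.
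\end{proof}

\begin{thm}\label{compare}
Let $F$ be a functor from $\J^\el$ to $\T$, $\T_*$ or $\Sp$. The map $\phi^*F\to\phi^*T_{\lfloor m/d\rfloor}F$ exhibits its target as $T_m\phi^*F$. These equivalences assemble into a natural equivalence of towers under $\phi^*F$.
\end{thm}
\begin{proof}
For functors to $\T$, the map is a $T_m$-equivalence with $m$-polynomial target, by the two preceding lemmas. The other cases follow on forgetting basepoints or applying the functors $\Omega^\infty\Sigma^i$. The universal property of $T_m$ gives naturality and compatibility as $m$ varies.
\end{proof}

\part{Rigidity and descent}

\section{Functors with prescribed zeros}

In this section all functors take values in spectra. We prove versions of Theorems~\ref{B} and~\ref{C} with coefficients in $MU$ by reducing to the case of consecutive dimensions.

\subsection{Consecutive zeros}

\begin{lem}\label{consec}
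Let $G\colon\J\to\Sp$ be $N$-polynomial.
\begin{enumerate}
\item If $G$ vanishes in $N+1$ consecutive dimensions, then $G\simeq0$.
\item Let $b\geq N$, and let $F$ be any functor which vanishes in the dimensions $b-N,\dots,b$. Then every map $F\to G$ becomes null on restriction to $\PP(\kk^b)$.
\end{enumerate}
\end{lem}
\begin{proof}
Induction on $j$ using~\eqref{seq2} gives two facts. If $G$ vanishes in the dimensions $m+1,\dots,m+j$, then $G^{(j)}(\kk^m)\simeq G(\kk^m)$. If $G$ vanishes in the dimensions $m,\dots,m+j-1$, then $G^{(j)}(\kk^m)$ is a desuspension of $G(\kk^{m+j})$. Since $G^{(N+1)}\simeq0$, a run of $N+1$ zeros extends indefinitely in both directions. This proves (1).

For (2), let $\PP^c\subseteq\PP(\kk^b)$ be the full subcategory of subspaces of codimension at most $c$. Let $c\geq N$, and let $U$ have codimension $c+1$. By~\eqref{under}, the $\infty$-category of objects of $\PP^c$ under $U$ is $\PP_0(\kk^b\ominus U)$. The limit of $G$ over it is $\tau_cG(U)$, and $G(U)\to\tau_cG(U)$ is an equivalence because $G$ is $c$-polynomial. So $G|_{\PP^{c+1}}$ is right Kan extended from $\PP^c$. By transitivity of Kan extensions~\cite[Proposition 4.3.2.8]{HTT}, $G|_{\PP(\kk^b)}$ is right Kan extended from $\PP^N$. As $F$ vanishes on $\PP^N$,
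\[
\Map(F|_{\PP(\kk^b)},G|_{\PP(\kk^b)})\simeq\Map(F|_{\PP^N},G|_{\PP^N})\simeq*.\qedhere
\]
\end{proof}

\subsection{Filling the gaps}
For the rest of this section $\kk$ is $\C$ or $\HH$.

\begin{prop}\label{Q}
Let $A\subseteq\N$ be a set with $q$ elements. There is a $q$-polynomial functor $Q_A\colon\J\to\Sp$ with the following properties.
\begin{enumerate}
\item If $m\in A$, then $Q_A(\kk^m)\simeq0$.
\item If $m\notin A$, then some suspension of $MU$ is a retract of $Q_A(\kk^m)$.
\item If $m<a$ for all $a\in A$, then some constant functor $\Sigma^cMU$ is a retract of the restriction of $Q_A$ to $\PP(\kk^m)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $P(V)\simeq S(V)_{h\Aut(1)}$ be the projective space of $V$. The natural cofiber sequence
\[
\Sigma^\infty_+P(V)\longrightarrow\Sigma^\infty_+B\Aut(1)\longrightarrow(\Sigma^\infty S^V)_{h\Aut(1)}
\]
shows that $V\mapsto\Sigma^\infty_+P(V)$ is $1$-polynomial.

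The space $B\Aut(1)=\kk P^\infty$ has one cell in each dimension $\delta i$, and $\delta$ is even. Hence $MU\wedge B\Aut(1)_+$ is a free $MU$-module on classes $\beta_i$ of degree $\delta i$, for $i\geq0$. These may be chosen so that, for each $m$, the module $MU\wedge P(\kk^m)_+$ maps by an equivalence to the summand $B_m$ spanned by the $\beta_i$ with $i<m$. For $a\in\N$, use the projection onto $B_a$ to define a $1$-polynomial functor
\[
L_a(V)=\cofib\big(MU\wedge P(V)_+\longrightarrow MU\wedge B\Aut(1)_+\longrightarrow B_a\big).
\]
In dimension $m$ the composite $B_m\to B_a$ is the inclusion of a summand if $m\leq a$, and the projection onto a summand if $m\geq a$. So $L_a(\kk^m)$ is a free $MU$-module of rank $|m-a|$. If $m<a$, then $B_a=L_a(0)\to L_a(\kk^m)$ is the projection onto the summand spanned by $\beta_m,\dots,\beta_{a-1}$. In that case there are maps
\[
\Sigma^{\delta(a-1)}MU\longrightarrow L_a(0)\longrightarrow L_a(\kk^m)\longrightarrow\Sigma^{\delta(a-1)}MU
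\]
whose composite is the identity.

Put $Q_A=MU\wedge\bigwedge_{a\in A}L_a$, with smash products taken over the sphere. This is $q$-polynomial by Lemma~\ref{stable}(4), and it satisfies (1). Since $MU$ is a retract of $MU^{\wedge(q+1)}$, it satisfies (2). In the situation of (3), smashing the displayed maps together gives maps
\[
\Sigma^cMU\longrightarrow Q_A(0)\longrightarrow Q_A(\kk^m)\longrightarrow\Sigma^cMU
\]
whose composite is the identity. The objects $0$ and $\kk^m$ are initial and terminal in $\PP(\kk^m)$, so these maps define the required retraction of functors.
\end{proof}

Fix $n\geq0$, and let
\[
\theta_F\colon F^{(n)}(0)\longrightarrow(T_nF)^{(n)}(0)
\]
be the map induced by $F\to T_nF$.

\begin{prop}\label{MU}
Suppose that $F\colon\J\to\Sp$ vanishes on a set $D$ of $n+1$ dimensions.
\begin{enumerate}
\item If $F$ is $n$-polynomial, then $MU\wedge F\simeq0$.
\item If $\min D\geq n$, then $MU\wedge\theta_F$ is null.
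\end{enumerate}
\end{prop}
\begin{proof}
Put $b=\max D$ and $N=b-\min D$. Let $A$ be the complement of $D$ in $\{b-N,\dots,b\}$, so that $A$ has $N-n$ elements. Then $F\wedge Q_A$ vanishes in the dimensions $b-N,\dots,b$, while $T_nF\wedge Q_A$ is $N$-polynomial by Lemma~\ref{stable}(4).

In case (1) we have $F\simeq T_nF$, so $F\wedge Q_A\simeq0$ by Lemma~\ref{consec}(1). By Proposition~\ref{Q}(2), the $n$-polynomial functor $MU\wedge F$ vanishes in all large dimensions. It is therefore zero, by Lemma~\ref{consec}(1) again.

In case (2), Lemma~\ref{consec}(2) shows that $F\wedge Q_A\to T_nF\wedge Q_A$ is null on $\PP(\kk^b)$, and hence on $\PP(\kk^n)$. Every element of $A$ exceeds $n$. By Proposition~\ref{Q}(3), the map $MU\wedge F\to MU\wedge T_nF$ is null on $\PP(\kk^n)$, since a suspension of it is a retract of a null map. Finally, $G^{(n)}(0)$ depends functorially on the restriction of $G$ to $\PP(\kk^n)$: it is the fiber of $G(0)\to\lim_{\PP_0(\kk^n)}G$. Hence $MU\wedge\theta_F$ is null.
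\end{proof}

\section{Interpolation and rigidity}

We now remove the coefficients and prove Theorems~\ref{B} and~\ref{C}.

\subsection{An application of the nilpotence theorem}
We use the following form of the theorem of Devinatz, Hopkins and Smith~\cite[Theorem 1(ii)]{DHS}: if $f$ is a map out of a finite spectrum and $MU\wedge f$ is null, then some smash power of $f$ is null.

\begin{lem}\label{nil}
Fix $n\geq0$. Let $\V$ be a class of functors $\J\to\Sp$ which is closed under countable products and under smashing with finite spectra. Suppose that $MU\wedge\theta_F$ is null for every $F\in\V$. Then $\partial_nF\simeq0$ in each of the following cases.
\begin{enumerate}
\item[(a)] The functor $F$ is $n$-polynomial and belongs to $\V$.
\item[(b)] The shift $F[\kk^m]$ belongs to $\V$ for infinitely many $m$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $B(F)=(T_nF)^{(n)}(0)$. For $i\geq0$ let $Y_i$ be the $i$-skeleton of $MU$, a finite spectrum with a unit map $\bS\to Y_i$. We first claim that there is a single $i$ such that
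\begin{equation}\label{uniform}
F^{(n)}(0)\xrightarrow{\ \theta_F\ }B(F)\longrightarrow Y_i\wedge B(F)
\end{equation}
is zero on homotopy groups for all $F\in\V$.

Suppose not. After suspending, we can choose for each $i$ a functor $F_i\in\V$ and a class $x_i\in\pi_0F_i^{(n)}(0)$ with non-zero image in $\pi_0(Y_i\wedge B(F_i))$. Put $F=\prod_iF_i\in\V$. Since $F^{(n)}(0)\simeq\prod_iF_i^{(n)}(0)$, the $x_i$ define a class $x\in\pi_0F^{(n)}(0)$. Its image in $\pi_0(MU\wedge B(F))$ is zero by hypothesis. So its image in $\pi_0(Y_i\wedge B(F))$ is zero for some $i$. Naturality for the projection $F\to F_i$ now contradicts the choice of $x_i$. This proves the claim; put $Y=Y_i$.

Next we show that $\partial_nF\to Y\wedge\partial_nF$ is zero on homotopy groups whenever $F$ satisfies (a) or (b). In case (a), $\theta_F$ is an equivalence and $B(F)\simeq\partial_nF$, so this is the claim. In case (b), any class in $\pi_*\partial_nF$ comes from $\Omega^{\delta nm}F^{(n)}(\kk^m)$ for some $m$ with $F[\kk^m]\in\V$. By Lemma~\ref{stable}(1) and (2), the map from this spectrum to $\partial_nF$ is a desuspension of
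\[
F^{(n)}(\kk^m)\longrightarrow(T_nF)^{(n)}(\kk^m).
\]
This is $\theta_{F[\kk^m]}$, because shifts commute with $\tau_{n-1}$ and $T_n$. So the claim applies again.

Let $f\colon I\to\bS$ be the fiber of $\bS\to Y$. We have shown that $f\wedge\partial_nF$ is surjective on homotopy groups whenever $F$ satisfies (a) or (b). Each condition is preserved by smashing with the finite spectrum $I$, and $\partial_n(I\wedge F)\simeq I\wedge\partial_nF$. By induction, $f^{\wedge t}\wedge\partial_nF$ is surjective on homotopy groups for every $t$.

On the other hand, $MU\to MU\wedge Y$ has the retraction $MU\wedge Y\to MU\wedge MU\to MU$, so $MU\wedge f$ is null. By the nilpotence theorem, $f^{\wedge t}$ is null for some $t$. Hence $\pi_*\partial_nF=0$.
\end{proof}

\subsection{Interpolation}

\begin{proof}[Proof of Theorem~\ref{C}]
Passing to the fiber, we must show that an $n$-polynomial functor $F$ which vanishes on a set $D$ of $n+1$ dimensions is zero. Let $\V$ be the class of all such functors for the given $D$. It is closed under products and under smashing with finite spectra. By Proposition~\ref{MU}(1), the source of $MU\wedge\theta_F$ is zero for $F\in\V$. Lemma~\ref{nil}(a) gives $\partial_nF\simeq0$, so $F$ is $(n-1)$-polynomial by Lemma~\ref{stable}(1). Induction on $n$ shows that $F\simeq0$.

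For the second assertion, a set $A$ of $n$ dimensions is the vanishing set of the $n$-polynomial functor $Q_A$.
\end{proof}

\begin{cor}
If a map of $n$-polynomial orthogonal functors to spectra is an equivalence in $n+1$ dimensions of the same parity, then it is an equivalence in all dimensions of that parity.
\end{cor}
\begin{proof}
Let $\alpha$ be the map. By Theorem~\ref{compare}, $r^*\alpha$ and $r^*(\alpha[\R])$ are maps of $n$-polynomial unitary functors. Apply Theorem~\ref{C} to the first in the even case and to the second in the odd case.
\end{proof}

\subsection{Rigidity}
An $n$-clustered set is $j$-clustered for $j\leq n$. It remains $n$-clustered after a translation or the removal of finitely many elements. By the pigeonhole principle, it contains infinitely many translates of a fixed set with $n+1$ elements.

\begin{proof}[Proof of Theorem~\ref{B}]
First let $\kk$ be $\C$ or $\HH$, and consider functors to spectra. Passing to the fiber, we must show that a functor $F$ which vanishes on $S$ is $T_n$-acyclic. Fix $j\leq n$. Choose a set $D$ with $j+1$ elements such that $m+D\subseteq S$ for infinitely many $m\geq0$. After translating $D$, we may assume that $\min D\geq j$.

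Let $\V$ be the class of all functors which vanish on $D$. By Proposition~\ref{MU}(2), it satisfies the hypotheses of Lemma~\ref{nil} with $j$ in place of $n$. It contains $F[\kk^m]$ for infinitely many $m$, so $\partial_jF\simeq0$. By Lemma~\ref{stable}(2), $F$ is $T_n$-acyclic.

Now let $\alpha\colon F\to G$ be a map of functors to spaces, with $\kk$ as before, and let $y\in G(V)$. The functor $F_y$ is contractible in the dimensions belonging to the $n$-clustered set $(S-\dim V)\cap\N$. This set is infinite, so $T_0F_y\simeq*$. By the case of spectra, $\overline\Sigma^\infty F_y$ is $T_n$-acyclic. Lemmas~\ref{crit} and~\ref{fibers} show that $\alpha$ is a $T_n$-equivalence. The pointed case follows on forgetting basepoints.

Finally let $\kk=\R$. The unitary case applies to $r^*\alpha$ and to $r^*(\alpha[\R])$. By Theorem~\ref{compare}, $r^*(T_n\alpha)$ and $r^*((T_n\alpha)[\R])$ are equivalences. So $T_n\alpha$ is an equivalence in all even and all odd dimensions.
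\end{proof}

Rigidity gives formulas for recovering the tower from the restricted functor.

\begin{cor}\label{Kan}
Let $S$ be as in Theorem~\ref{B}, and let $i\colon\J_S\to\J$ be the inclusion of the vector spaces with dimension in $S$. Then $T_nF\simeq T_n(i_!i^*F)$ for every functor $F$. If $F$ is $n$-polynomial, then it is right Kan extended from $\J_S$, that is,
\[
F(V)\simeq\lim_{V\to W,\ \dim W\in S}F(W).
\]
\end{cor}
\begin{proof}
Since $i$ is fully faithful, the counit $i_!i^*X\to X$ is an equivalence on $\J_S$ for every functor $X$. By Theorem~\ref{B} it is a $T_n$-equivalence, which gives the first claim. If $F$ is $n$-polynomial, it follows that
\[
\Map(X,F)\simeq\Map(i_!i^*X,F)\simeq\Map(X,i_*i^*F)
\]
naturally in $X$. Hence $F\simeq i_*i^*F$.
\end{proof}

\begin{rem}
Theorem~\ref{C} has no analogue for spaces. The $1$-polynomial functor $V\mapsto\Omega^\infty(\Sigma^{-c}H\mathbf Z\wedge S^V)$ is contractible exactly when $\dim_\R V<c$, so no finite set of dimensions suffices.

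We do not know whether Theorem~\ref{B} holds for every infinite set when $\kk\neq\R$. If $F\colon\J\to\Sp$ vanishes on an arbitrary infinite set, then Proposition~\ref{MU}(2) applies to every shift of $F$ and gives $MU\wedge\partial_nF\simeq0$. Thus $\partial_nF\simeq0$ whenever it is bounded below. The clustering hypothesis serves only to choose one finite spectrum in~\eqref{uniform} for infinitely many shifts at once.
\end{rem}

\section{Descent between the calculi}

It remains to prove the second half of Theorem~\ref{A} and to transfer the results to symplectic calculus.

\subsection{The converse to the comparison theorem}

\begin{proof}[Proof of Theorem~\ref{A}]
The first assertion is Theorem~\ref{compare}. Fix $n\geq1$.

Assume (1). By Theorem~\ref{compare}, $T_{dn}\phi^*\alpha\simeq\phi^*T_n\alpha$. This gives one direction of (2). Conversely, if $T_{dn}\phi^*\alpha$ is an equivalence, then $T_n\alpha$ is an equivalence in all dimensions divisible by $e$. The set $e\N$ is $n$-clustered, and when $e$ is odd so are its even and odd parts. Theorem~\ref{B} shows that $T_nT_n\alpha\simeq T_n\alpha$ is an equivalence. So (2) holds.

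Assume (2). Then $\phi^*\colon\poly n(\J^\el)\to\poly{dn}(\J^\kk)$ is conservative. It preserves limits, as these are computed objectwise. Colimits of polynomial functors are computed by applying polynomial approximation to the objectwise colimit, so $\phi^*$ preserves them by Theorem~\ref{compare}. Both $\infty$-categories are presentable, and hence $\phi^*$ has a right adjoint. A conservative left adjoint between complete $\infty$-categories which preserves limits is comonadic, by the dual of the Barr--Beck--Lurie theorem~\cite[Theorem 4.7.3.5]{HA}. So (3) holds.

Finally, suppose that (1) fails, so that $\el=\R$ and $e$ is even. Let $\mathbf Q^-$ be the sign representation of $O(1)$, and consider the $1$-polynomial functor
\[
E(W)=(S^W\wedge H\mathbf Q^-)_{hO(1)}.
\]
The element $-1\in O(1)$ acts on $S^W$ with degree $(-1)^{\dim W}$. So $E(W)\simeq\Sigma^{\dim W}H\mathbf Q$ if $\dim W$ is odd, and $E(W)\simeq0$ if $\dim W$ is even. Thus $E$ and $\Omega^\infty E$ are non-trivial $n$-polynomial functors whose restrictions along $\phi$ are trivial. Comonadic functors are conservative, so (3) fails.
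\end{proof}

The same example shows that a condition on both parities is needed in the orthogonal case of Theorem~\ref{B}.

\subsection{Symplectic and quaternion calculus}
By~\cite[Lemma 3.1.1 and Theorem 3.3.3]{CT}, the functor $\Im\colon\J^\C\to\J^{\mathbf S}$ is an equivalence, and $\Im^*$ commutes with polynomial approximation. It sends $\C^m$ to a symplectic vector space of real dimension $2m$. Hence Theorems~\ref{B} and~\ref{C} and Corollary~\ref{Kan} hold for symplectic functors, with dimension read as half the real dimension. Theorem~\ref{A} for $\phi=h$ gives the following.

\begin{cor}
Let $\psi=\Im\circ h\colon\J^\HH\to\J^{\mathbf S}$.
\begin{enumerate}
\item For every symplectic functor $F$, the quaternion Weiss tower of $\psi^*F$ is the restriction along $\psi$ of the symplectic Weiss tower of $F$.
\item A map $\alpha$ of symplectic functors induces an equivalence of Weiss towers if and only if $\psi^*\alpha$ does.
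\item For each $n\geq1$, the functor $\psi^*\colon\poly n(\J^{\mathbf S})\to\poly n(\J^\HH)$ is comonadic.\qed
\end{enumerate}
\end{cor}

\begin{thebibliography}{ABFJ26}

\bibitem[ABFJ26]{ABFJ} M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal, \emph{Left exact monoidal localizations from tidy maps}, arXiv:2606.04263.

\bibitem[BKT25]{BKT} D.~Barnes, M.~K\k{e}dziorek and N.~Taggart, \emph{A Dwyer--Rezk classification for polynomial functors in Weiss calculus}, arXiv:2508.03808.

\bibitem[BT26]{BT} G.~Boyde and N.~Taggart, \emph{Realification of stably trivial vector bundles}, arXiv:2606.26837.

\bibitem[CT24]{CT} M.~Carr and N.~Taggart, \emph{Symplectic Weiss calculi}, arXiv:2404.11796.

\bibitem[DHS88]{DHS} E.~S.~Devinatz, M.~J.~Hopkins and J.~H.~Smith, \emph{Nilpotence and stable homotopy theory I}, Ann. of Math. \textbf{128} (1988), 207--241.

\bibitem[ES09]{ES} D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

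\bibitem[HS98]{HS} M.~J.~Hopkins and J.~H.~Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998), 1--49.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[May15]{Maynard} J.~Maynard, \emph{Small gaps between primes}, Ann. of Math. \textbf{181} (2015), 383--413.

\bibitem[Tag21]{TagOU} N.~Taggart, \emph{Comparing the orthogonal and unitary functor calculi}, Homology Homotopy Appl. \textbf{23} (2021); arXiv:2001.04485.

\bibitem[Tag22]{TagU} N.~Taggart, \emph{Unitary calculus: model categories and convergence}, J. Homotopy Relat. Struct. \textbf{17} (2022); arXiv:1911.08575.

\bibitem[Wei95]{Weiss} M.~Weiss, \emph{Orthogonal calculus}, Trans. Amer. Math. Soc. \textbf{347} (1995), 3743--3796.

\bibitem[Wei98]{WeissErr} M.~Weiss, \emph{Erratum: Orthogonal calculus}, Trans. Amer. Math. Soc. \textbf{350} (1998), 851--855.

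\end{thebibliography}

\end{document}
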